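\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\title[Integrable geodesic flows in small complexity]{Polynomial integrability of geodesic flows on homogeneous spaces of complexity two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous spaces, complexity, geodesic flows, Mishchenko--Fomenko conjecture, triality}
\subjclass[2020]{Primary 37J35, 53D25; Secondary 14M17, 17B63, 53C30}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bor}{\mathfrak{b}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
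\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
The Mishchenko--Fomenko conjecture for homogeneous spaces predicts that the geodesic flow of a normal metric on a compact homogeneous space $G/H$ is Liouville integrable by integrals polynomial in momenta. It is known for spaces of complexity zero and one. For connected $H$ we prove it for all spaces of complexity two, and for all spaces of complexity three except those locally isomorphic to a product of $G_2/SO(3)$ and a spherical space.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $H$ be a closed connected subgroup. Fix an invariant scalar product on $\g$ and put $\m=\h^{\perp}$. The scalar product defines a \emph{normal} Riemannian metric on $G/H$. The geodesic flow of this metric has two families of first integrals that are polynomial in momenta. The first consists of the polynomials in the components of the momentum map $T^*(G/H)\to\g^*$. The second consists of the $G$-invariant functions. They form the Poisson algebra $\R[\m]^H$ with the bracket
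$$
\{f_1,f_2\}(x)=\langle x,[\nabla f_1(x),\nabla f_2(x)]\rangle .
$$

Bolsinov and Jovanovi\'c proved that these two families make the flow integrable in the noncommutative sense~\cite{BJ1}, and that it is Liouville integrable by smooth integrals~\cite{BJ2}. According to a general conjecture of Mishchenko and Fomenko~\cite{MF2}, commuting integrals should exist in the same class of functions as the noncommuting ones. Here this is the class of polynomials in momenta. The first family is handled by the shift of argument~\cite{MF1}, so the question concerns only the algebra $\R[\m]^H$.

The number of functions to be found is the \emph{complexity} $c=c(G/H)$, that is, the minimal codimension of an orbit of a Borel subgroup of $G^{\C}$ in $G^{\C}/H^{\C}$. Put $I(\g)=\R[\g]^G$. Following~\cite{BJ3}, we call the pair $(\g,\h)$ \emph{integrable} if $\R[\m]^H$ contains $c$ pairwise commuting polynomials that are algebraically independent over $I(\g)|_{\m}$. The \emph{Mishchenko--Fomenko conjecture for homogeneous spaces}, formulated in~\cite{BJ3}, asserts that every pair is integrable.

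For spherical spaces, where $c=0$, no function is needed~\cite{GS}, \cite{My2}. For $c=1$ any non-central invariant will do, as was observed by Mykytyuk and Stepin~\cite{MS}, \cite{My3}. Thus $c=2$ is the first case in which the equation $\{f_1,f_2\}=0$ has to be solved. Beyond complexity one the conjecture has been proved for particular series of spaces. Among them are Stiefel manifolds~\cite{BJ1}, adjoint orbits~\cite{BJ3}, \cite{MP}, quotients of $SO(n)$ by block subgroups~\cite{DGJ} and the spaces $K^n/K$~\cite{Jo}; see also~\cite{JSV1}. To our knowledge, it has not been established for all spaces of any given complexity greater than one.

In this paper we prove that \emph{every pair of complexity two is integrable, and so is every pair of complexity three that is not a direct sum of $(G_2,\so_3)$ and a spherical pair} (Theorem~\ref{main}). Here $\so_3$ is the principal subalgebra. The space $G_2/SO(3)$ itself, and hence the general conjecture, remain open. The proof also gives the conjecture for all spaces of dimension at most ten (Remark~1).

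We do not need a list of the spaces of complexity two or three. As in Thimm's method~\cite{Th}, \cite{BJ3}, we join $H$ to $G$ by a chain of subgroups and look for integrals on each link of the chain. If $c\le3$, then a link is either symmetric or one of the five pairs in Table~1. For symmetric links we use Mykytyuk's functions~\cite{My1}, see also~\cite{PY}. Their completeness is known at generic points of the Lie algebra and, under additional hypotheses, on homogeneous spaces~\cite{BJ3}. In a chain one meets arbitrarily singular points, so we prove a statement valid at every point: the Kirillov--Kostant form is linear on isospectral pencils (Proposition~\ref{linear}). The reduction to a Borel subalgebra in its proof is modelled on the proof that the global nilpotent cone is isotropic~\cite{Gi}. Two of the five non-symmetric links need only one function. Two others are treated by pencils in $\so_8$ and $F_4$ that are equivariant under the symmetric group $S_3$, which serves as a reduction group in the sense of Mikhailov~\cite{Mi}. For one of them, the principal pair $\so_5\supset\so_3$, two commuting invariants in the enveloping algebra were found earlier by computation~\cite{DM}.

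\section{Some facts about chains of subgroups}

All subgroups in the chains below are closed and connected. The symbols $\su_n$, $\so_n$, $\ssp_n$, $G_2$, $F_4$ denote compact Lie algebras, and $\ssp_n$ has rank $n$. The number of positive roots of $\g$ is denoted by $N(\g)$. A property holds at a \emph{generic} point if it holds on a non-empty Zariski open set.

We identify a compact Lie algebra with its dual, so that the restriction of linear forms to a subalgebra becomes the orthogonal projection $\pr$. All notions introduced in this section can be expressed in terms of dual spaces and do not depend on the scalar product. The restriction $\R[\g]^H\to\R[\m]^H$ is a homomorphism of Poisson algebras.

The Kirillov--Kostant form on the orbit $Gx$ is
$$
\omega_x([a,x],[b,x])=\langle x,[a,b]\rangle=\langle a,[b,x]\rangle .
$$
A \emph{germ} means a germ of a real analytic map $x:(\R^2,0)\to\g$, and $\partial_1,\partial_2$ are the partial derivatives. If all polynomials of $I(\g)$ are constant along a germ, then it lies in one orbit, and we put
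$$
\Omega(x)=\omega_x(\partial_1x,\partial_2x).
$$
Clearly $\Omega(ax)=a\Omega(x)$ for $a\in\R$. Moreover, $\Omega$ is additive over direct sums of Lie algebras and is preserved by orthogonal automorphisms.

We use two known results.

\begin{theorem}[{\cite{Kn}, \cite{Pa}; see also \cite{My3}, \cite{Vi}}]\label{formula}
For generic $x\in\m$ one has
$$
2c(G/H)=\dim Gx-2\dim Hx .
$$
\end{theorem}

\begin{theorem}[{\cite{BJ3}}]\label{flow}
If $(\g,\h)$ is integrable, then the geodesic flow of a normal metric on $G/H$ has $\dim G/H$ functionally independent commuting integrals that are real analytic and polynomial in momenta.
\end{theorem}

Let $K\subset G$ be a subgroup and $\g=\kk\oplus\pp$ be the orthogonal decomposition. For $x=\xi+p$ with $\xi\in\kk$, $p\in\pp$ define $e(x)$ by
\begin{equation}\label{e}
2e(x)=\dim Gx-2\dim Kx+\dim K\xi .
\end{equation}
On the space $D_x=\{v\in[\g,x]\mid \pr v\in[\kk,\xi]\}$ consider the form $\eta_x=\omega_x-\pr^*\omega_\xi$.

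\begin{lemma}\label{rank}
1) The form $\eta_x$ has kernel $[\kk,x]$ and rank $2e(x)$.

2) If the $K_\xi$-orbit of $p$ is principal in $\pp$, then $2e(x)$ is the rank at $x$ of the matrix of Poisson brackets of generators of $\R[\g]^K$.
\end{lemma}

\begin{proof}
1) The skew-orthogonal complement of $[\kk,x]$ in $[\g,x]$ is $E=[\g,x]\cap\pp$, and $D_x=[\kk,x]+E$. For $a\in\kk$ and $v\in D_x$ we have
$$
\eta_x([a,x],v)=\langle a,v\rangle-\langle a,\pr v\rangle=0 .
$$
On $E$ the form $\eta_x$ equals $\omega_x$, and its kernel is $E\cap[\kk,x]=[\kk_\xi,x]$. Finally, $\dim E=\dim Gx-\dim Kx$ and $\dim[\kk_\xi,x]=\dim Kx-\dim K\xi$.

2) By the slice theorem, the gradients of $K$-invariant polynomials at $x$ span the space of $K_x$-fixed vectors in $[\kk,x]^\perp$. The map $a\mapsto[a,x]$ takes this space onto $E^{K_x}$. Hence the rank of the matrix is the rank of $\omega_x$ on $E^{K_x}$. The principal isotropy group $K_x$ acts trivially on $\pp/[\kk_\xi,x]$, so $E=E^{K_x}+[\kk_\xi,x]$.
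\end{proof}

Now consider a chain
\begin{equation}\label{chain}
H=K_0\subset K_1\subset\dots\subset K_r=G .
\end{equation}
The pair $(\kk_i,\kk_{i-1})$ is its $i$-th \emph{link}. Let $\pp_i$ be the orthogonal complement of $\kk_{i-1}$ in $\kk_i$, and put $\m_i=\m\cap\kk_i=\m_{i-1}\oplus\pp_i$. Denote by $e_i$ and $\bar e_i$ the values of the function (\ref{e}) for the $i$-th link at generic points of $\m_i$ and of $\kk_i$ respectively.

\begin{lemma}\label{sum}
1) $e_1+\dots+e_r\le c(G/H)$;

2) $c(K_i/K_{i-1})\le e_i\le\bar e_i$.
\end{lemma}

\begin{proof}
Let $x=\xi+p$ be generic in $\m_i$. Theorem~\ref{formula} gives
$$
c(K_i/H)-c(K_{i-1}/H)-e_i=\dim (K_{i-1})_\xi\,x-\dim H_\xi\,x\ge0 .
$$
Summation over $i$ proves 1). In each of the spaces $\pp_i\subset\m_i\subset\kk_i$ the points satisfying the hypothesis of Lemma~\ref{rank},~2) are dense. So the three numbers in 2) are halves of the maximal ranks of one polynomial matrix on these three spaces.
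\end{proof}

We say that the $i$-th link is \emph{admissible} if there are a subset $\F_i\subset\R[\kk_i]^{K_{i-1}}$ and a non-empty Zariski open subset $U_i\subset\m_i$ with the following properties:

\smallskip
(a) the brackets of elements of $\F_i$ vanish on $\m_i$;

(b) $\Omega(x)=\Omega(\pr x)$ for every germ $x$ in $U_i$ along which all functions of $\F_i$, $I(\kk_i)$ and $I(\kk_{i-1})$ are constant.
\smallskip

\noindent Here $\pr$ is the projection onto $\kk_{i-1}$, and functions on a subalgebra are extended by means of the projection.

\begin{proposition}\label{glue}
If all links of the chain (\ref{chain}) are admissible, then $(\g,\h)$ is integrable.
\end{proposition}

\begin{proof}
Let $A\subset\R[\m]^H$ be generated by the restrictions of all $\F_i$ and $I(\kk_i)$. A $K_{i-1}$-invariant function commutes with every function on $\kk_{i-1}$, and $I(\kk_i)$ commutes with every function on $\kk_i$. Together with (a) this shows that $A$ is commutative.

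Take a generic point $x\in\m$ and let $x_i\in U_i$ be its projections. Near $x$ the level set of $I(\g)|_\m$ is a manifold contained in $Gx$, so its tangent space is $E=[\g,x]\cap\m$. By Lemma~\ref{rank} and Theorem~\ref{formula}, the form $\omega_x$ has rank $2c$ on $E$. The level set of $A$ is also an analytic manifold near $x$. Its tangent space $T\subset E$ is the common kernel of the differentials of elements of $A$. For every germ in this manifold, property (b) gives
$$
\Omega(x_r)=\Omega(x_{r-1})=\dots=\Omega(x_0)=0 ,
$$
because $x_0=0$. Thus $T$ is isotropic, and its codimension in $E$ is at least $c$. Hence $A$ contains $c$ functions whose differentials are independent on $E$.
\end{proof}

The next statement is a relative form of the argument for complexity one; compare~\cite{MS}, \cite{JSV2}.

\begin{proposition}\label{small}
A link with $e_i\le1$ is admissible.
\end{proposition}

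\begin{proof}
Let $U\subset\m_i$ be a non-empty Zariski open set on which $e(x)=e_i$ and the differentials of $I(\kk_i)\cup I(\kk_{i-1})$, restricted to $\m_i$, have maximal rank. For $x\in U$ their common kernel $T_x$ is tangent to the level set, so $T_x\subset D_x$.

Suppose first that $df|_{T_x}=0$ for all $f\in\R[\kk_i]^{K_{i-1}}$ and all $x\in U$. Then every germ in a level set lies in one $K_{i-1}$-orbit and is tangent to the kernel of $\eta$. We may take $\F_i=\varnothing$.

Otherwise choose an invariant $f$ with $df|_{T_x}\neq0$ for generic $x$, and put $\F_i=\{f\}$. The kernel of $df$ on $D_x$ is a hyperplane containing the kernel of $\eta_x$. Since $\eta_x$ has rank at most two, this hyperplane is isotropic.
\end{proof}

\section{Isospectral pencils}

Let $\q$ be a compact Lie algebra. Commutativity of the functions below rests on the usual identity of the shift of argument~\cite{MF1}: if $[u,x+sy]=[v,x+ty]=0$ and $s\ne t$, then
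\begin{equation}\label{shift}
\langle x,[u,v]\rangle=\langle y,[u,v]\rangle=0 .
\end{equation}
Indeed, $[u,v]$ is orthogonal to both $x+sy$ and $x+ty$. Property (b) will come from the following proposition, which requires no regularity.

\begin{proposition}\label{linear}
Let $x,y$ be germs in $\q$ such that $f(ax+by)$ is constant for all $f\in I(\q)$ and $a,b\in\R$. Then
$$
\Omega(ax+by)=a\,\Omega(x)+b\,\Omega(y).
$$
\end{proposition}

\begin{proof}
Let $Q$ be a connected complex reductive group with Lie algebra $\q\otimes\C$. Fix a Borel subgroup $B$ with Lie algebra $\bor$ and unipotent radical $B^u$, and a Cartan subalgebra $\tor\subset\bor$.

We first express $\Omega$ algebraically. Let $L\supset\C$ be a field with commuting $\C$-derivations $\partial_1,\partial_2$. Let $X\in\q\otimes L$ be a semisimple element whose invariants are killed by both derivations. Over the algebraic closure of $L$ we have $X=\Ad(g)h$ with $h$ in $\tor$. The coordinates of $h$ are algebraic over the invariants, so $\partial_jh=0$. Hence the linear equations $\partial_jX=[M_j,X]$ have the solutions $M_j=\partial_jg\cdot g^{-1}$, and therefore also have solutions over $L$. The element
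$$
\Omega(X)=\langle X,[M_1,M_2]\rangle\in L
$$
does not depend on the choice of solutions. For germs it agrees with the previous definition. By the Maurer--Cartan equation,
$$
\Omega(X)=\partial_2\langle h,g^{-1}\partial_1g\rangle-\partial_1\langle h,g^{-1}\partial_2g\rangle .
$$
Suppose that $k\in Q(L)$ and that $\Ad(k^{-1})X$ lies in $\bor\otimes_\C L$. A semisimple element of a Borel subalgebra is $B^u$-conjugate to its component in $\tor$, so we can take $g=kn$ with $n$ in $B^u$. Since $\langle h,n^{-1}\partial_jn\rangle=0$, we obtain
\begin{equation}\label{borel}
\Omega(X)=\partial_2\langle X,\partial_1k\cdot k^{-1}\rangle-\partial_1\langle X,\partial_2k\cdot k^{-1}\rangle .
\end{equation}

Now let $F$ be the algebraic closure of the field of meromorphic germs at $0\in\C^2$. Put $X=x+zy\in\q\otimes F(z)$, where $\partial_jz=0$. The characteristic polynomial of $\ad X$ has coefficients in $\R[z]$. Its squarefree part annihilates $\ad X$ for real values of all the variables, and hence identically. Thus $X$ is semisimple, and $\Omega(X)\in F(z)$ is defined.

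Choose a smooth projective curve $C$ over $\C$, covering the $z$-line, such that the eigenvalues of $\ad X$ belong to $\C(C)$. Let $L=F(C)$, the derivations acting trivially on $\C(C)$. They preserve $F\otimes_\C\C[C_0]$ for each affine open set $C_0\subset C$, and hence preserve all local rings of the curve $C_F$. Since $\ad X$ is diagonalizable over $L$, the element $X$ lies in the Lie algebra of a split torus, and so in a Borel subalgebra defined over $L$. This subalgebra gives a rational map $C_F\to (Q/B)_F$, which is a morphism because $Q/B$ is projective. Near any point of $C_F$ the morphism lifts to a regular map $k$ into $Q$.

Formula (\ref{borel}) now shows that $\Omega(X)$ is regular at all points of $C_F$ where $z$ is finite. Applied to $z^{-1}X$, it shows that $z^{-1}\Omega(X)$ is regular at the points over $z=\infty$. Therefore $\Omega(X)$ is a polynomial in $z$ of degree at most one.

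Evaluation at a point of $C(\C)$ commutes with the derivations. Evaluating (\ref{borel}) at a point over $z_0\in\R$, we see that the value of this polynomial at $z_0$ is $\Omega(x+z_0y)$. In the same way its coefficient of $z$ is $\Omega(y)$. So $\Omega(x+z_0y)=\Omega(x)+z_0\Omega(y)$, and the assertion follows by homogeneity.
\end{proof}

A link is called \emph{symmetric} if $\kk_{i-1}$ is the fixed subalgebra of an involution $\sigma$ of $\kk_i$.

\begin{proposition}\label{sym}
Every symmetric link is admissible.
\end{proposition}

\begin{proof}
We may use a $\sigma$-invariant scalar product on $\kk_i$. Let $\F_i$ consist of the functions
$$
f_s(\xi+p)=f(\xi+sp),\qquad f\in I(\kk_i),\ s\in\R .
$$
The gradient of $f_s$ is a linear combination of $u=\nabla f(\xi+sp)$ and $\sigma u$. These vectors commute with $\xi+sp$ and $\xi-sp$ respectively. By (\ref{shift}), $\{f_s,f'_t\}=0$ for $s\ne\pm t$, and by continuity for all $s,t$.

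Let all $f_s$ be constant along a germ $\xi+p$. Proposition~\ref{linear} gives $\Omega(\xi\pm p)=\Omega(\xi)\pm\Omega(p)$. The two left-hand sides are equal, since $\sigma(\xi+p)=\xi-p$. Hence $\Omega(\xi+p)=\Omega(\xi)$.
\end{proof}

Next suppose that the group $S_3$ acts on $\q$ by orthogonal automorphisms. Let $\theta,\sigma$ be its generators, $\theta^3=\sigma^2=1$ and $\sigma\theta\sigma=\theta^{-1}$. Put $\lev=\q^\sigma$ and $\lev_0=\q^{S_3}$, and let $\vv$ be the orthogonal complement of $\lev_0$ in $\lev$. We call $(\lev,\lev_0)$ an \emph{$S_3$-pair}. Consider the $\lev_0$-invariant polynomials on $\lev$
\begin{equation}\label{tri}
f_s(x)=f(x+s\theta x-s\theta^2x),\qquad f\in I(\q),\ s\in\R .
\end{equation}

\begin{lemma}\label{s3}
The brackets of the functions (\ref{tri}) vanish on $\vv$. If all these functions are constant along a germ $x$ in $\vv$, then $\Omega(x)=0$.
\end{lemma}

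\begin{proof}
For $x\in\vv$ the average of $x$ over $S_3$ is zero, so $x+\theta x+\theta^2x=0$. Put $y=\theta x-\theta^2x$. Then
$$
\sigma x=x,\qquad \sigma y=-y,\qquad \theta x=\tfrac12(y-x),\qquad \theta y=-\tfrac12(3x+y).
$$
Hence for $\gamma\in S_3$ and generic $s$ the vector $\gamma(x+sy)$ is a non-zero multiple of $x+\gamma(s)y$, where $s\mapsto\gamma(s)$ is a fractional linear transformation.

The gradient of $f_s$ at $x$ is a linear combination of the vectors $\gamma u$, where $u=\nabla f(x+sy)$, and $\gamma u$ commutes with $x+\gamma(s)y$. For generic $s,t$ the $S_3$-orbits of $s$ and $t$ are disjoint. So (\ref{shift}) gives $\{f_s,f'_t\}(x)=0$, and by continuity this holds for all $s,t$.

For a germ as in the statement, Proposition~\ref{linear} applies to $x,y$. The vectors $x,\theta x,\theta^2x$ belong to their pencil and have zero sum. Therefore
$$
3\,\Omega(x)=\Omega(x)+\Omega(\theta x)+\Omega(\theta^2x)=0 . \qedhere
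$$
\end{proof}

For a link $(\kk_i,\kk_{i-1})$ let $\n$ be the largest ideal of $\kk_i$ contained in $\kk_{i-1}$, and write $\kk_i=\g'\oplus\n$, $\kk_{i-1}=\kk'\oplus\n$. The pair $(\g',\kk')$ is the \emph{type} of the link. The ideal $\n$ contributes neither to $e(x)$ nor to $\Omega(x)-\Omega(\pr x)$.

Given a decomposition $\kk'=\aaa\oplus\aaa'$ into ideals, embed $\kk'$ into $\g'\oplus\aaa$ by the inclusion and the projection. The pair $(\g'\oplus\aaa,\kk')$ is the \emph{coupling} of $(\g',\kk')$ along $\aaa$. This operation is taken from~\cite{My2} and~\cite{AC}.

\begin{proposition}\label{couple}
Let a link have type $(\g',\aaa\oplus\aaa')$, where $\aaa'\subset\h$. If the coupling along $\aaa$ is an $S_3$-pair, then the link is admissible.
\end{proposition}

\begin{proof}
It is convenient to use dual spaces here. For the coupling we have
$$
\vv=\{(x,-x|_{\aaa})\mid x\in(\g')^*,\ x|_{\aaa'}=0\}.
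$$
Since $\aaa'\subset\h$, the $\g'$-component $x$ of any element of $\m_i$ satisfies $x|_{\aaa'}=0$.

Let $\F_i$ consist of the $\kk'$-invariant functions $\varphi_s(x)=f_s(x,-x|_\aaa)$, with $f_s$ as in (\ref{tri}). Regarded as functions on $(\g'\oplus\aaa)^*$, the invariants $\varphi_s$ and $f_s$ agree on $\vv$. Hence their brackets agree on $\vv$, and (a) follows from Lemma~\ref{s3}. If all $\varphi_s$ are constant along a germ, the same lemma gives $\Omega(x)-\Omega(x|_\aaa)=0$, which is (b).
\end{proof}

\section{Maximal subalgebras of small complexity}

From now on the chain (\ref{chain}) is \emph{maximal}: the inclusions are strict, and no closed connected subgroup can be inserted. The type of a link is then $(\R,0)$, or $(\aaa\oplus\aaa,\aaa)$ with $\aaa$ simple and embedded diagonally, or a simple algebra with a maximal subalgebra~\cite{Dy2}. In the first two cases the link is symmetric.

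Comparing the dimensions of a Borel subgroup and of a homogeneous space, we see that the complexity of a pair $(\g',\kk')$ is at least
$$
d=N(\g')-\dim\kk' .
$$

\begin{lemma}\label{list}
Let $\kk'$ be a non-symmetric maximal subalgebra of a compact simple algebra $\g'$, and let $d\le3$. Then $(\g',\kk')$ occurs in Table~1.
\end{lemma}

\begin{proof}
Let $\g'$ be classical. By~\cite{Dy1}, a non-symmetric maximal subalgebra is irreducible on the standard module and is either a tensor product or simple. The tensor products $\su_2\oplus\su_2\subset\su_4$ and $\ssp_1\oplus\ssp_2\subset\so_8$ are symmetric. For the others $d$ increases with $p$ and $q$, and its least values are as follows:
$$
\begin{array}{lll}
\su_p\oplus\su_q\subset\su_{pq}, & p\ge2,\ q\ge3: & d\ge4;\\
\so_p\oplus\so_q\subset\so_{pq}, & p,q\ge3: & d\ge10;\\
\ssp_p\oplus\ssp_q\subset\so_{4pq}, & pq\ge3: & d\ge6;\\
\ssp_p\oplus\so_q\subset\ssp_{pq}, & q\ge3: & d\ge3.
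\end{array}
$$
In the last line equality holds only for $(p,q)=(1,3)$. This is item~4.

Let $\kk'$ be simple, and let $n$ be the complex dimension of the standard module of $\g'$. If $\kk'=\su_2$, then $N(\g')\le6$, so $\g'$ is $\su_3$, $\so_5$ or $\su_4$. An irreducible $\su_2$ is symmetric in the first algebra and is not maximal in the third. The second gives item~3. If $\dim\kk'\ge8$, then the inequalities
\begin{equation}\label{dim}
n(n-2)/4\le N(\g')\le\dim\kk'+3
\end{equation}
imply $n<\dim\kk'$. Such modules are listed in~\cite{AVE}. Apart from the standard modules of classical algebras, which give symmetric pairs, they are, up to automorphisms, the following:
\begin{itemize}
\item $\Lambda^2$ and $S^2$ for $\su_m$, and $\Lambda^3$ for $\su_6$, $\su_7$, $\su_8$;
\item $\Lambda^2_0$ for $\ssp_m$, and $\Lambda^3_0$ for $\ssp_3$;
\item the spin and half-spin modules of $\so_m$, $7\le m\le14$;
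\item the smallest modules of $G_2$, $F_4$, $E_6$, $E_7$.
\end{itemize}
The inequality between the outer terms of (\ref{dim}) leaves only $\su_3\subset\su_6$, $\su_5\subset\su_{10}$, $\so_7\subset\so_8$ and $G_2\subset\so_7$. For the first two $d=7$ and $d=21$. The third is symmetric by triality, and the fourth is item~2.

For exceptional algebras we use~\cite{Dy2}. The non-symmetric maximal subalgebras of $G_2$ give items~1 and~5. In $F_4$, $E_6$, $E_7$, $E_8$ such subalgebras have dimension at most $17$, $24$, $55$, $86$, whereas $N(\g')$ equals $24$, $36$, $63$, $120$.
\end{proof}

\begin{lemma}\label{models}
The coupling of item~3 of Table~1 along $\so_3$ is an $S_3$-pair. So is the coupling of item~4 along one of the two simple ideals of $\kk'$.
\end{lemma}

\begin{proof}
We use two automorphisms $\theta$ of order three, see~\cite[Ch.~X, \S5]{He}. Let $T$ be a maximal torus of the adjoint group of $\q$, and let $\q_1\subset\q\otimes\C$ be an eigenspace of $\theta$ with eigenvalue different from $1$.
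\begin{itemize}
\item For $\q=\so_8$ there is $\theta=\tau\Ad(t)$ with $\q^\theta=\su_3$ and $\q_1\simeq S^3\C^3$. Here $\tau$ is a diagram automorphism of order three, and $t$ belongs to the subtorus of $T$ fixed by all diagram automorphisms.
\item For $\q=F_4$ there is $\theta=\Ad(t)$, $t\in T$, with $\q^\theta=\su_3\oplus\su_3$ and $\q_1\simeq\C^3\otimes S^2\C^3$.
\end{itemize}
Let $\kappa$ be the Chevalley involution, which inverts $T$ and commutes with the diagram automorphisms. In the first case put $\sigma=\nu\kappa$, where $\nu$ is a diagram automorphism of order two. In the second case put $\sigma=\kappa$. Then $\sigma^2=1$ and $\sigma\theta\sigma=\theta^{-1}$. Since $\sigma$ acts by $-1$ on a Cartan subalgebra of $\q^\theta$, the algebra $\lev_0$ is $\so_3\subset\su_3$ in the first case and $\so_3\oplus\so_3\subset\su_3\oplus\su_3$ in the second. The map $v\mapsto v+\sigma v$ is an isomorphism of $\lev_0$-modules $\q_1\to\vv\otimes\C$. Hence, respectively,
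$$
\vv\simeq\R^7\oplus\R^3,\qquad \vv\simeq(\R^3\otimes\R^5)\oplus\R^3 .
$$
Thus the symmetric subalgebra $\lev$ has dimension $13$ or $24$. This forces $\lev=\so_5\oplus\so_3$ or $\lev=\ssp_3\oplus\ssp_1$.

The $\lev_0$-module $\lev$ has no trivial summand, so $\lev_0$ projects onto the three-dimensional ideal of $\lev$. The faithful irreducible summand of dimension $7$ or $15$ lies in the other ideal. So $\lev_0$ projects injectively to $\so_5$ or $\ssp_3$, and the complement to its image is irreducible. The image is therefore a maximal subalgebra of dimension $3$ or $6$. It is too small to be symmetric, and Lemma~\ref{list} identifies it with item~3 or~4.
\end{proof}

\section{The construction of integrals}

Let $c(G/H)\le3$, and choose a maximal chain (\ref{chain}). By Lemma~\ref{sum}, each link has complexity at most three. Symmetric links are admissible by Proposition~\ref{sym}. By Lemma~\ref{list}, the type of any other link is in Table~1. We go through this table.

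\bigskip

{\it Step 1.}\ Let the $i$-th link have type 1 or 2. The stabilizer in $K'$ of a generic $\xi\in\kk'$ is a maximal torus. This torus acts on $\pp_i$ with finite kernel, and hence with finite generic stabilizer. So (\ref{e}) gives
$$
2\bar e_i=12-16+6=2\qquad\text{or}\qquad 2\bar e_i=18-28+12=2 .
$$
By Lemma~\ref{sum},~2) and Proposition~\ref{small}, the link is admissible.

\bigskip

{\it Step 2.}\ A link of type 3 is admissible by Lemma~\ref{models} and Proposition~\ref{couple}, applied with $\aaa=\so_3$ and $\aaa'=0$.

\bigskip

{\it Step 3.}\ Let the $i$-th link have type 4 or 5. In both cases $\pp_i$ contains a regular element of $\g'$. For type 4 one can take the diagonal matrix with entries $\mathbf{i},2\mathbf{i},-3\mathbf{i}$, where $\mathbf{i}$ is an imaginary unit quaternion. For type 5 take a non-zero $h\in\so_3$, which is regular in $G_2$, and a non-zero vector orthogonal to $h$ in the Cartan subalgebra containing $h$. This vector is regular too, because every root of $G_2$ is orthogonal to another root.

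Consequently the $\g'$-component of a generic point of $\m_i$ is regular. If $\xi$ is its projection to $\kk'$, then
$$
2e_i\ge2N(\g')-2\dim\kk'+\dim K'\xi=6+\dim K'\xi .
$$
By Lemma~\ref{sum},~1), we get $e_i=3$, $e_j=0$ for $j\ne i$, and $\dim K'\xi=0$. Since $\kk'$ is semisimple, $\xi=0$. Thus $\m_i$ is orthogonal to $\kk'$, that is, $\kk'\subset\h$. For type 4, Lemma~\ref{models} and Proposition~\ref{couple} now show that the link is admissible.

So, by Proposition~\ref{glue}, the pair $(\g,\h)$ is integrable unless the chain has a link of type 5.

\bigskip

{\it Step 4.}\ Let the $i$-th link have type 5. We claim that the ideal $G_2$ of $\kk_i$ is an ideal of $\g$. Otherwise take the least $j>i$ such that it is not an ideal of $\kk_j$, and let $(\g'',\kk'')$ be the type of the $j$-th link. Then $G_2$ is a simple ideal of $\kk''$. By the classification of symmetric pairs and Table~1, this type is $(G_2\oplus G_2,G_2)$ or $(\so_7,G_2)$.

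The space $\m_j$ contains $\pp_i$, and so contains a regular element of $G_2$. Such an element is regular in $\g''$ as well. For $\so_7=G_2\oplus\R^7$ this holds because the non-zero weights of $\R^7$ are roots of $G_2$. Therefore
$$
2e_j\ge24-28+12\qquad\text{or}\qquad 2e_j\ge18-28+12 ,
$$
in contradiction with $e_j=0$.

Hence $\g=G_2\oplus\tilde\g$. We have $\so_3\subset\h\subset\so_3\oplus\n$, where $\n$ commutes with $G_2$. So $\h=\so_3\oplus\tilde\h$ with $\tilde\h\subset\tilde\g$. Complexity is additive over direct sums, so the pair $(\tilde\g,\tilde\h)$ is spherical.

\bigskip

Combining these steps with Theorem~\ref{flow}, we arrive at our main result.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group and $H$ be a closed connected subgroup. Suppose that one of the following conditions holds:

1) $c(G/H)\le2$;

2) $c(G/H)=3$, and $(\g,\h)$ is not the direct sum of the principal pair $(G_2,\so_3)$ and a spherical (possibly zero) pair.

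\noindent Then $(\g,\h)$ is integrable. In particular, the geodesic flow of every normal metric on $G/H$ is Liouville integrable by real analytic integrals polynomial in momenta.
\end{theorem}

{\it Remark 1.}\ Proposition~\ref{sym} and Steps 1 and 2 do not use the bound on the complexity. Thus $(\g,\h)$ is integrable whenever there is a chain each of whose links is symmetric or has type 1, 2 or 3. This covers all spaces with $\dim G/H\le10$ and connected $H$. Indeed, $\dim\pp_i$ equals $15$ and $11$ for types 4 and 5. For a non-symmetric link of a maximal chain whose type is not in the table we have $1\le\dim\kk'\le N(\g')-4$, whence
$$
\dim\pp_i\ge N(\g')+\rk\g'+4\ge11 .
$$
The eleven-dimensional space $G_2/SO(3)$ therefore has both the least complexity and the least dimension that a counterexample with connected isotropy could have. We do not know whether it is integrable.

\bigskip

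{\it Remark 2.}\ The algebra $A$ in the proof of Proposition~\ref{glue} contains the squared lengths of the projections to all $\pp_i$. So the same integrals serve for every metric obtained from a normal one by rescaling the subspaces $\pp_i$.

\bigskip

{\bf Notation used in the Table.} In items 3 and 5 the subalgebra is principal, and in item 4 it is embedded by the tensor product. The column $\pp$ gives the isotropy module, $c$ is the complexity of the pair, and $\bar e$ is the generic value of the function (\ref{e}) on $\g'$.

\bigskip

\centerline{\large Table 1}

\medskip

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|l|}
\hline
 & $\g'$ & $\kk'$ & $\pp$ & $c$ & $\bar e$ & additional integrals\\
\hline
1 & $G_2$ & $\su_3$ & $\C^3$ & 0 & 1 & at most one invariant\\
\hline
2 & $\so_7$ & $G_2$ & $\R^7$ & 0 & 1 & at most one invariant\\
\hline
3 & $\so_5$ & $\so_3$ & $\R^7$ & 1 & 2 & pencil in $\so_8$\\
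\hline
4 & $\ssp_3$ & $\ssp_1\oplus\so_3$ & $\R^3\otimes\R^5$ & 3 & 5 & pencil in $F_4$, if $\kk'\subset\h$\\
\hline
5 & $G_2$ & $\so_3$ & $\R^{11}$ & 3 & 4 & not known\\
\hline
\end{tabular}
\end{center}

\bigskip

\end{document}
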